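\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linktoc=page,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathcal D}

\begin{document}

\title{\bfseries\Large Unique continuation for the planar $p$-Laplace equation\\ by a logarithmic energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mercuri recently proved that, for $1<p<2$ and $|f(u)|\leq C|u|^{p-1}$, a nontrivial solution of
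$\Delta_pu+f(u)=0$ in a planar domain has a finite order of vanishing at every point. We give a
short real-variable proof of this theorem. The weak and the strong unique continuation properties
both come from one energy estimate for $\log\big(1+(u^2+|\nabla u|^2)/\eps\big)$, obtained by
integrating the Hessian determinant by parts. Only the basic calculus of Sobolev functions is
needed: there are no singular integrals, no auxiliary equations to solve and no quasiconformal
changes of variable. The nonexistence of finite energy solutions of the critical equation on a
half-plane follows as well.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider, on an open set $\Omega\subset\R^2$ and for $1<p<2$, the equation
\begin{equation}
\label{eq:main}
-\Delta_pu=f(u),\qquad \Delta_pu=\Div\big(|\nabla u|^{p-2}\nabla u\big),
\end{equation}
where $f:\R\to\R$ is continuous. Weak solutions are understood in the sense of distributions.
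The purpose of this paper is to give an elementary proof of the unique continuation theorem of
Mercuri~\cite[Theorem A]{M} for \eqref{eq:main}, stated as Theorem~\ref{thm:ucp} below.

When $f=0$ the complex gradient of $u$ is quasiregular, and unique continuation follows from the
theory of such mappings; see Bojarski and Iwaniec~\cite{BI} and Manfredi~\cite{Manfredi}. The proof
in~\cite{M} brings the general case back to that theory. The Beltrami operator is inverted by
means of the $L^q$ bounds for the Beurling transform. A Riccati equation is then solved by a
contraction argument, so as to correct the complex gradient by a multiple of $u$. The corrected
gradient is factorized by the Bers--Nirenberg theorem, and its order of vanishing is bounded
through Mori's theorem. The later proofs known to us, in Mercuri~\cite{M2} for all $p>1$ and in
Liu, Wang and Yang~\cite[Section 2]{LWY} for eigenfunctions, also proceed by correction and
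factorization.

None of these steps is needed here. We work directly with
\begin{equation*}
S=u^2+|\nabla u|^2,\qquad \Sigma_0=\{S=0\},\qquad w_\eps=\log\Big(1+\frac S\eps\Big).
\end{equation*}
The main observation is that $w_\eps$ behaves like a subharmonic function, up to errors which are
bounded independently of $\eps$. The usual Caccioppoli argument, with a cut-off function $\eta$,
then gives
\begin{equation*}
\int\eta^2|\nabla w_\eps|^2\,dx\ \leq\
\begin{cases}
C\log^2(1/\eps)&\mbox{for every }\eta,\\
C\log(1/\eps)&\mbox{if }\nabla\eta\mbox{ is supported away from }\Sigma_0.
\end{cases}
\end{equation*}
The quotient $w_\eps/\log(1/\eps)$ tends to the characteristic function of
$\Omega\setminus\Sigma_0$. By the first bound this limit is a Sobolev function, hence constant,
and this is weak unique continuation. The same bound provides a circle around any given point
which avoids $\Sigma_0$, so that the second bound becomes available. Choosing $\eps$ equal to the
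maximum of $S$ on a disk of radius $r$ and integrating along rays, we find $\eps\geq r^C$, which
yields strong unique continuation.

Several ingredients have a long history. Bounding the Hessian by its determinant is a classical
device for planar elliptic equations, see~\cite[Section 12.2]{GT}, and elliptic equations for
$\log|\nabla u|$ in two variables were used by Alessandrini~\cite{Alessandrini}. Regularizations
of the form $\log(1+S/\eps)$ are familiar from proofs of the strong maximum principle, as in Brezis
and Ponce~\cite{BP}. The method closest to ours is that of Onninen and Zhong~\cite{OZ}, who study
the zeros of a mapping $F$ by integrating a weighted Jacobian by parts. Kangasniemi and
Onninen~\cite[Section 2]{KO} extended it to distortion inequalities with an error term which, in
the plane, is a multiple of $|F|^2$. Their result does not apply to $F=\nabla u$, for which the
error is of size $u^2+|F|^2$; this extra $u^2$ is also the reason for the Riccati equation
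in~\cite{M}. What we add is to put $u^2$ into the weight as well. The derivatives falling on $u$
are then absorbed by completing a square, see \eqref{eq:square}.

\subsection{Unique continuation}

\begin{thmletter}[{Unique continuation, \cite[Theorem A]{M}}]
\label{thm:ucp}
Suppose that $1<p<2$, that the open set $\Omega\subset\R^2$ is connected, and that $f$ is
continuous and admits, for each $M>0$, a constant $C_M$ such that
\begin{equation}
\label{eq:growth}
|f(\sigma)|\leq C_M|\sigma|^{p-1}\qquad\mbox{whenever }|\sigma|\leq M .
\end{equation}
Then every weak solution $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ of \eqref{eq:main} with
$u\not\equiv0$ has the following properties.
\begin{enumerate}
\item[(i)] There is no nonempty open set on which $u$ vanishes.
\item[(ii)] Each $z_0\in\Omega$ admits constants $m\geq0$ and $c,\rho_0>0$ such that
\begin{equation}
\label{eq:order}
\int_{B_\rho(z_0)}|u|^p\,dx\ \geq\ c\,\rho^m\qquad\mbox{for all }\rho\in(0,\rho_0).
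\end{equation}
Consequently, $u$ has no zero of infinite order.
\end{enumerate}
\end{thmletter}

The same estimate shows that $\Sigma_0$ is discrete (Corollary~\ref{cor:isolated}), and it covers
the extension of (i) and (ii) to all $p>1$ obtained in~\cite{M2} (Remark~\ref{rem:all-p}). The
factorization gives some finer information which we do not recover, such as the index of
$\nabla u$ at the points of $\Sigma_0$~\cite[Theorem I(iii)]{M2}.

\subsection{Nonexistence for the critical equation}

Put $H=\{x\in\R^2:x_2>0\}$ and $p^*=\frac{2p}{2-p}$. We write $\DR^{1,p}(\R^2)$ and
$\DR^{1,p}_0(H)$ for the completions of $C_c^\infty(\R^2)$ and $C_c^\infty(H)$ in the norm
$\|\nabla u\|_{L^p}$. The principal application of unique continuation in~\cite{M}, on which the
global compactness theorems of that paper rest, is the following.

\begin{thmletter}[{Nonexistence, \cite[Theorem B]{M}}]
\label{thm:half}
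For $1<p<2$, the only weak solution $u\in\DR_0^{1,p}(H)$ of $-\Delta_pu=|u|^{p^*-2}u$ in $H$ is
$u=0$.
\end{thmletter}

We include its proof in Section~\ref{sec:half}. Of the two energy bounds, it requires only the
first.

\section{Square integrability of the second derivatives}
\label{sec:reg}

In Sections~\ref{sec:reg}--\ref{sec:proofA}, $u\not\equiv0$ is a solution as in
Theorem~\ref{thm:ucp}, and $0<\alpha\leq1$. Any point of $\Omega$ lies in a connected open set,
compactly contained in $\Omega$, on which $u\not\equiv0$. Since the conclusions are local, we may
pass to such a set and assume that
\begin{equation*}
|u|+|\nabla u|\leq M\qquad\mbox{in }\Omega .
\end{equation*}
Constants $C$ may depend on $u$, $f$, $p$ and on the cut-off function in use, but never on the
small parameters $h$, $\eps$, $r$. Matrices carry the Hilbert--Schmidt norm.

We use the following basic facts about Sobolev functions (see~\cite[Chapter 7]{GT}
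and~\cite[Chapter 2]{Ziemer}): the chain rule, the characterization by difference quotients, the
vanishing of the gradient almost everywhere on each level set, and absolute continuity on almost
every line. In polar coordinates, the last one says that a continuous $W^{1,2}$ function on an
annulus is absolutely continuous on almost every radial segment and almost every concentric
circle.

The next lemma is known, cf.\ Tolksdorf~\cite{Tolksdorf}. As $\nabla u$ is bounded, the standard
proof is short, and we give it.

\begin{lemma}
\label{lem:reg}
The solution $u$ belongs to $W^{2,2}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Let $A(\xi)=|\xi|^{p-2}\xi$. Since $DA(\xi)\geq(p-1)|\xi|^{p-2}I$ and $p<2$,
\begin{equation*}
\big(A(\xi)-A(\xi')\big)\cdot(\xi-\xi')\geq(p-1)M^{p-2}|\xi-\xi'|^2\qquad\mbox{for }|\xi|,|\xi'|\leq M .
\end{equation*}
Let $\delta_h$ be the difference quotient in a coordinate direction, and let
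$\eta\in C_c^\infty(\Omega)$. For small $h$, the test function $\delta_{-h}(\eta^2\delta_hu)$ gives
\begin{equation*}
\int\eta^2\,\delta_h\big(A(\nabla u)\big)\cdot\delta_h\nabla u
=\int A(\nabla u)\cdot\delta_{-h}\big(2\eta\,\delta_hu\,\nabla\eta\big)
-\int f(u)\,\delta_{-h}\big(\eta^2\delta_hu\big).
\end{equation*}
With $I_h=\|\eta\,\delta_h\nabla u\|_{L^2}$, the left-hand side is at least $(p-1)M^{p-2}I_h^2$.
The right-hand side is at most $C(1+I_h)$, because $A(\nabla u)$, $f(u)$ and $\delta_hu$ are
bounded and $\|\delta_{-h}\psi\|_{L^2}\leq\|\nabla\psi\|_{L^2}$ for $\psi\in C^1_c$. Hence $I_h$
stays bounded as $h\to0$.
\end{proof}

\section{From the equation to a logarithmic energy estimate}
\label{sec:energy}

Set
\begin{equation*}
F=\nabla u,\qquad S=u^2+|F|^2,\qquad J=-\det DF .
\end{equation*}
From now on the equation enters only through the following inequality.

\begin{lemma}[The determinant controls the Hessian]
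\label{lem:det}
There are constants $\lambda,\Lambda>0$ such that
\begin{equation}
\label{eq:det}
J\ \geq\ \lambda|DF|^2-\Lambda S\qquad\mbox{a.e.\ in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Almost everywhere on $\{F=0\}$ we have $DF=0$, and there is nothing to prove. On the open set
$\{F\neq0\}$ we may expand $\Delta_pu$ by the chain rule. At almost every point of this set, write
$DF=\left(\begin{smallmatrix}a&b\\ b&d\end{smallmatrix}\right)$ in an orthonormal basis whose first
vector is $F/|F|$. The equation becomes $(p-1)a+d=g$, where $g=-f(u)|F|^{2-p}$, and
$|g|\leq C_M\sqrt S$ by \eqref{eq:growth}. Since $J=b^2-ad$ and $0<p-1<1$,
\begin{equation*}
g^2+2(p-1)J=(p-1)^2a^2+2(p-1)b^2+d^2\ \geq\ (p-1)^2|DF|^2 .\qedhere
\end{equation*}
\end{proof}

To write $J$ as a divergence, introduce the vector field
\begin{equation*}
Y=-(\adj DF)F=\big(F_2\,\partial_2F_1-F_1\,\partial_2F_2,\ F_1\,\partial_1F_2-F_2\,\partial_1F_1\big),
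\end{equation*}
where $\adj$ denotes the adjugate matrix. It satisfies
\begin{equation}
\label{eq:Y}
|Y|\leq|F|\,|DF|,\qquad (DF)Y=JF,\qquad \int Y\cdot\nabla\psi\,dx=-2\int J\psi\,dx
\end{equation}
for every continuous $\psi\in W^{1,2}(\Omega)$ with compact support. The first two relations are
linear algebra. For smooth $F$ and $\psi$ the third is the identity $\Div Y=2J$. The general case
follows by mollifying first $F$ and then $\psi$, since $F\in W^{1,2}_{\rm loc}$,
$Y\in L^2_{\rm loc}$ and $J\in L^1_{\rm loc}$.

For $\eps>0$ put
\begin{equation*}
s=S+\eps,\qquad w_\eps=\log\frac s\eps,\qquad X=\frac Ys,\qquad Q=\frac{|F|\,|DF|}s .
\end{equation*}
The function $w_\eps$ is nonnegative, continuous and in $W^{1,2}_{\rm loc}(\Omega)$. Each of
$|u|$, $|F|$, $|\nabla u|$ is at most $\sqrt s$, and
\begin{equation}
\label{eq:Q}
|X|\leq Q,\qquad |\nabla w_\eps|\leq2Q+2 .
\end{equation}
The next lemma expresses the approximate subharmonicity of $w_\eps$, with $X$ in the role of its
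gradient.

\begin{lemma}[Approximate subharmonicity]
\label{lem:sub}
Let $K=2\Lambda+1/\lambda$. For every $\eps>0$ and every continuous, compactly supported
$\varphi\geq0$ in $W^{1,2}(\Omega)$,
\begin{equation}
\label{eq:sub}
X\cdot\nabla w_\eps\geq\lambda Q^2-K\quad\mbox{a.e.},\qquad\quad
\int X\cdot\nabla\varphi\,dx\leq K\int\varphi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq t\leq\sqrt s$, inequality \eqref{eq:det} and the bound
$2st|DF|\leq\lambda t^2|DF|^2+s^2/\lambda$ give
\begin{equation}
\label{eq:square}
2Jt^2-2st\,|DF|\ \geq\ \lambda t^2|DF|^2-Ks^2 .
\end{equation}
By \eqref{eq:Y} we have $Y\cdot\nabla|F|^2=2J|F|^2$ and
$|u\,Y\cdot\nabla u|\leq s\min\{|u|,|F|\}\,|DF|$. We apply \eqref{eq:square} twice, with $t=|F|$
and with $t=\sqrt{u^2+\eps}$, and obtain
\begin{align*}
Y\cdot\nabla s&=2J|F|^2+2u\,Y\cdot\nabla u\ \geq\ \lambda|F|^2|DF|^2-Ks^2,\\
2Js-Y\cdot\nabla s&=2J(u^2+\eps)-2u\,Y\cdot\nabla u\ \geq\ -Ks^2 .
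\end{align*}
The first line, divided by $s^2$, is the first assertion. The second line and \eqref{eq:Y} with
$\psi=\varphi/s$ give
\begin{equation*}
\int X\cdot\nabla\varphi\,dx=-\int\frac{2Js-Y\cdot\nabla s}{s^2}\,\varphi\,dx\ \leq\ K\int\varphi\,dx .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Logarithmic energy estimate]
\label{lem:energy}
Let $0\leq\eta\in C_c^\infty(\Omega)$ and $L=\log(1/\eps)\geq1$. Then, with $C$ independent of
$\eps$,
\begin{equation}
\label{eq:L2}
\int\eta^2|\nabla w_\eps|^2\,dx\leq CL^2 .
\end{equation}
If moreover $\supp\nabla\eta$ does not meet $\Sigma_0$, then
\begin{equation}
\label{eq:L1}
\int\eta^2|\nabla w_\eps|^2\,dx\leq CL .
\end{equation}
\end{lemma}

\begin{proof}
As $S$ is bounded, $0\leq w_\eps\leq CL$. Taking $\varphi=\eta^2w_\eps$ in \eqref{eq:sub} and using
$|X|\leq Q$, we find
\begin{equation*}
\lambda\int\eta^2Q^2\ \leq\ K\int\eta^2(1+w_\eps)+2\int w_\eps\,\eta|\nabla\eta|\,Q
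\ \leq\ CL\Big(1+\int\eta|\nabla\eta|\,Q\Big).
\end{equation*}
Young's inequality gives $\int\eta^2Q^2\leq CL^2$. If $S>0$ on the compact set $\supp\nabla\eta$,
then $Q\leq|DF|/\sqrt S\leq C|DF|$ there. The last integral is then bounded independently of
$\eps$, and $\int\eta^2Q^2\leq CL$. In both cases we conclude by \eqref{eq:Q}.
\end{proof}

\section{Almost every circle avoids the singular zeros}
\label{sec:circles}

\begin{lemma}
\label{lem:circles}
The set $\Sigma_0$ has measure zero. Moreover, if $\overline{B_{R_0}(z_0)}\subset\Omega$, then
$\partial B_R(z_0)\cap\Sigma_0=\emptyset$ for almost every $R\in(0,R_0)$.
\end{lemma}

\begin{proof}
The continuous functions $v_n=\frac1n\log(1+e^nS)$, $n\geq1$, are uniformly bounded and converge
at every point to the characteristic function $\chi$ of $\Omega\setminus\Sigma_0$. By
\eqref{eq:L2} with $\eps=e^{-n}$ they are bounded in $W^{1,2}_{\rm loc}(\Omega)$, so
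$\chi\in W^{1,2}_{\rm loc}(\Omega)$. Since $\chi$ takes only the values $0$ and $1$, its gradient
vanishes almost everywhere. Now $\Omega$ is connected and $\chi=1$ on the nonempty open set
$\{u\neq0\}$. Hence $\chi=1$ almost everywhere.

By Fubini's theorem and Fatou's lemma, almost every circle $\Gamma=\partial B_R(z_0)$ has the
following properties: $\chi=1$ almost everywhere on $\Gamma$, each $v_n$ is absolutely continuous
on $\Gamma$, and the tangential derivatives satisfy
$\liminf_n\int_\Gamma|\partial_\tau v_n|^2<\infty$. By the Cauchy--Schwarz inequality, a
subsequence of $(v_n)$ is uniformly $\frac12$-H\"older continuous on $\Gamma$. Its pointwise limit
$\chi|_\Gamma$ is therefore continuous, and so $\chi=1$ at every point of $\Gamma$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}(i)]
An open set on which $u$ vanishes is contained in $\Sigma_0$, which has measure zero by
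Lemma~\ref{lem:circles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}(ii)]
Take $z_0$ as the origin and write $B_r=B_r(0)$.

\emph{Step 1: a lower bound for $S$.} We claim that there is $k\geq1$ such that
\begin{equation}
\label{eq:S}
\max_{\overline{B_r}}S\ \geq\ r^{2k}\qquad\mbox{for all small }r>0 .
\end{equation}
This is clear if $S(0)>0$, so let $S(0)=0$. By Lemma~\ref{lem:circles}, fix $R<1$ with
$\overline{B_R}\subset\Omega$ and $S>0$ on $\partial B_R$. By continuity $S>0$ on an annulus around
this circle. Using \eqref{eq:L1} with a cut-off function which equals $1$ on $B_R$ and whose
gradient is supported in that annulus, we get
\begin{equation}
\label{eq:upper}
\int_{B_R}|\nabla w_\eps|^2\,dx\leq C_0L\qquad\mbox{whenever }L=\log(1/\eps)\geq1 .
\end{equation}
Now choose $\eps=\max_{\overline{B_r}}S$, which is positive by (i) and tends to $0$ with $r$. On
$\partial B_r$ we have $w_\eps\leq\log2$. On $\partial B_R$ we have
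$w_\eps\geq L+\log S\geq\frac L2+\log2$, once $r$ is small. So, along almost every ray,
\begin{equation*}
\frac{L^2}4\leq\Big(\int_r^R|\nabla w_\eps|\,d\varrho\Big)^2
\leq\log\frac1r\,\int_r^R|\nabla w_\eps|^2\varrho\,d\varrho .
\end{equation*}
Integration in the angle gives
\begin{equation}
\label{eq:lower}
\frac\pi2\,L^2\ \leq\ \log\frac1r\,\int_{B_R}|\nabla w_\eps|^2\,dx .
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, $L\leq\frac{2C_0}\pi\log\frac1r$. This is \eqref{eq:S}
with $k=\max\{1,C_0/\pi\}$.

\emph{Step 2: from $S$ to $u$, by Taylor's formula.} For small $r$, \eqref{eq:S} provides
$y\in\overline{B_r}$ with $|u(y)|+|\nabla u(y)|\geq r^k$. The equation plays no part in this step,
so we may change the sign of $u$ and assume $u(y)\geq0$. Let $e$ be a unit vector with
$\nabla u(y)=|\nabla u(y)|e$, and put $t=r^{(k+1)/\alpha}\leq r$. On the disk
$B_{t/4}(y+\frac t2e)\subset B_{2r}$ we have $e\cdot(x-y)\geq t/4$ and $|x-y|\leq t$. Since
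$u\in C^{1,\alpha}(\overline{B_{R_1}})$ for some fixed $R_1>0$, on this disk
\begin{equation*}
u(x)\ \geq\ u(y)+\frac t4|\nabla u(y)|-Ct^{1+\alpha}\ \geq\ \frac t4\,r^k-Ct\,r^{k+1}\ \geq\ \frac t8\,r^k
\end{equation*}
for small $r$. Therefore $\int_{B_{2r}}|u|^p\,dx\geq c\,t^{p+2}r^{kp}$, and \eqref{eq:order} holds
with $m=kp+(p+2)(k+1)/\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ucp}. We record two by-products. The first
is~\cite[Corollary 4.3]{M}.

\begin{corollary}
\label{cor:isolated}
The set $\Sigma_0$ is discrete.
\end{corollary}

\begin{proof}
Let $0\in\Sigma_0$, let $B_R$ be as in \eqref{eq:upper}, and let $z_1,\dots,z_n$ be distinct points
of $\Sigma_0\cap B_R$. By Lemma~\ref{lem:circles} they are the centres of disjoint disks
$E_j\subset B_R$ whose boundaries avoid $\Sigma_0$. For small $r$ we have
$S\leq Cr^{2\alpha}\leq r^\alpha$ on each $\partial B_r(z_j)$. With $\eps=r^\alpha$, the argument
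leading to \eqref{eq:lower} gives $\int_{E_j}|\nabla w_\eps|^2\geq\frac\pi2\alpha L$. Summing over
$j$ and using \eqref{eq:upper}, we get $n\leq2C_0/(\pi\alpha)$.
\end{proof}

\begin{rem}
\label{rem:all-p}
The proof is unchanged for a right-hand side $f=f(x,u,\nabla u)$ locally bounded by
$C(|u|^{p-1}+|\nabla u|^{p-1})$. It also adapts to $p\geq2$ if, following~\cite{M2}, the pair
$(u,\nabla u)$ is replaced by
\begin{equation*}
U=|u|^{p-2}u,\qquad F=|\nabla u|^{p-2}\nabla u,\qquad\mbox{with } S=U^2+|F|^2 .
\end{equation*}
In place of Lemma~\ref{lem:reg} one quotes the fact that $F\in W^{1,2}_{\rm loc}$ when $\Delta_pu$
is locally bounded (Cianchi and Maz'ya~\cite[Theorem 2.1]{CM}; see~\cite[Lemma 2.1]{M2}). On
$\{F\neq0\}$ the gradient $\nabla u$ is a smooth function of $F$, and in the basis of
Lemma~\ref{lem:det} the symmetry of $D^2u$ gives
$DF=\left(\begin{smallmatrix}a&(p-1)b\\ b&d\end{smallmatrix}\right)$, with $a+d=-f$. Hence
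\begin{equation*}
f^2+2J=a^2+2(p-1)b^2+d^2\geq\frac{|DF|^2}{p-1},\qquad f^2\leq CS,
\end{equation*}
and \eqref{eq:det} holds. Since $|\nabla U|\leq(p-1)\sqrt S$, the rest of the proof applies with
different constants.
\end{rem}

\section{The critical equation on the half-plane: proof of Theorem B}
\label{sec:half}

Here we need one standard regularity result, in the form stated by
V\'etois~\cite[Lemma 2.1]{Vetois}: every weak solution $u\in\DR^{1,p}(\R^2)$ of
$-\Delta_pu=|u|^{p^*-2}u$ in $\R^2$ belongs to $W^{1,\infty}(\R^2)\cap C^{1,\alpha}_{\rm loc}(\R^2)$
for some $\alpha\in(0,1)$. The vanishing of the normal derivative, which we derive below from a
Pohozaev-type identity, is due to Mercuri and Willem~\cite[Lemma 2.3]{MW}.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Suppose that $u\not\equiv0$, and extend $u$ to $\R^2$ as an odd function of $x_2$. For
$\varphi\in C_c^\infty(\R^2)$ the function $\varphi(x_1,x_2)-\varphi(x_1,-x_2)$ belongs to
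$\DR^{1,p}_0(H)$, and testing with it shows that the extension solves the equation in $\R^2$. By
the result just quoted, Sections~\ref{sec:reg}--\ref{sec:circles} apply to $u$ with $\Omega=\R^2$.

Let $e_2=(0,1)$. The vector field
\begin{equation*}
T=\partial_2u\,|\nabla u|^{p-2}\nabla u-\Big(\frac{|\nabla u|^p}p-\frac{|u|^{p^*}}{p^*}\Big)e_2
\end{equation*}
is integrable on $\R^2$. As $p>1$, it is a $C^1$ function of $(u,\nabla u)$, so it is continuous
and, by Lemma~\ref{lem:reg}, in $W^{1,2}_{\rm loc}$. Almost everywhere on $\{\nabla u\neq0\}$,
\begin{equation*}
\Div T=\partial_2u\,\big(\Delta_pu+|u|^{p^*-2}u\big)=0 .
\end{equation*}
Also $\Div T=0$ almost everywhere on $\{\nabla u=0\}$, because $D^2u$ vanishes almost everywhere
there. On $\partial H$ we have $u=\partial_1u=0$, hence $T\cdot e_2=\frac{p-1}p|\partial_2u|^p$.
Let $0\leq\zeta\in C_c^\infty(\R^2)$ equal $1$ on the unit disk. The divergence theorem gives
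\begin{equation*}
\frac{p-1}p\int_{\partial H}\zeta\Big(\frac xR\Big)|\partial_2u|^p\,dx_1
=-\frac1R\int_HT\cdot(\nabla\zeta)\Big(\frac xR\Big)\,dx\ \longrightarrow\ 0\qquad\mbox{as }R\to\infty .
\end{equation*}
Thus $\partial H\subset\Sigma_0$. Every circle centred at the origin then meets $\Sigma_0$, which
contradicts Lemma~\ref{lem:circles}.
\end{proof}

\end{document}
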